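# Phase boundary of a doped (spin-)Peierls system beyond the chain mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostovoy and Khomskii described the dimerization of a doped quasi-one-dimensional crystal by an Ising model of kinks on randomly cut chains. They found the transition temperature by replacing the neighbours of each chain with a mean field. We remove this approximation for a three-dimensional lattice whose interchain interaction has a large but finite range. We prove that the Gibbs state is unique on one side of the mean-field curve and that the crystal is dimerized in a wide band on the other side. The unresolved margin around the curve can be made arbitrarily small with a range that depends neither on the doping nor on the anisotropy. In particular, the law $T_c\simeq\lambda/6x$ holds in a model with finite-range forces. For very weak coupling there is also an interval of doping with at least three transitions on cooling.

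## I. INTRODUCTION

A dimerized chain has two equivalent patterns of short and long bonds, and a kink is a wall between them. An impurity that interrupts the chain fixes the pattern at the two new ends. A segment whose ends prefer different patterns therefore carries a kink at any temperature.

Mostovoy and Khomskii [1] built a theory of doped spin-Peierls compounds, such as CuGeO$_3$, on this observation. Treating the interchain coupling $\lambda$ in the chain mean-field approximation [2], they obtained an equation for the transition temperature $T_c$ at impurity concentration $x$. It gives a steep initial decrease followed by the tail $T_c=\lambda/6x$. The tail does not terminate, however small $\lambda$ is compared with the kink energy $\mu$.

Related treatments of disordered Peierls systems use the same approximation [3,4], and weak coupling alone does not justify it. For clean Ising chains with nearest-neighbour coupling, the mean-field condition remains wrong by a finite factor as the coupling tends to zero [5]. For diluted Heisenberg chains, a Bethe treatment of the neighbours produces a critical concentration that the mean field misses [6]. In the present problem the approximation also discards the random field exerted by the neighbouring segments. In addition, the equation of Ref. [1] presumes that the transition is continuous.

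The existing rigorous results do not settle these points. Clean models with a large interaction range are known to follow mean-field theory [7,8]. For a clean planar model with long range in one direction only, both order [9] and the limiting free energy at weak short-range coupling [10] have been established. Order in the three-dimensional random-field Ising model has been proved for weak disorder [11–13]. On the $1/x$ tail, however, the disorder is strong, since essentially all kinks are due to impurities.

In this paper we locate the phase boundary of the three-dimensional kink model itself, for an interchain interaction of large finite range. We know of no earlier proof that this model orders in the impurity-dominated regime. We use coarse graining in the manner of Refs. [7,8], the simultaneous reversal of spins and disorder due to Ding and Zhuang [12], and the multiscale estimate of Fisher, Fröhlich and Spencer [14]. The main new ingredient is a lower bound on the free energy of a domain wall that uses only the linear susceptibility of one disordered chain.

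## II. WEAKLY COUPLED CHAINS WITH RANDOM CUTS

In this section we define the model and state the result. A spin $\sigma_y=\pm1$ gives the sign of the dimerization at $y=(r,n)$. Here $r\in\mathbb Z^2$ labels the chain and $n\in\mathbb Z$ labels a pair of atoms in it.

Each bond $(n,n+1)$ is cut independently with probability $\rho=2x$. An intact bond has energy $\frac\mu2(1-\sigma_n\sigma_{n+1})$. A cut bond carries two independent unbiased signs $\nu,\nu'$ and has energy $\frac\mu2(1-\nu\sigma_n)+\frac\mu2(1-\nu'\sigma_{n+1})$. Every segment thus lies between two frozen spins, which reproduces the four kinds of segments of Ref. [1]. We write $\omega$ for the cuts and signs, and $\mathbb E$ for the average over them.

The chains interact through

$$H_\perp=-\frac\lambda2\sum_yM_y^2,\qquad M=k*\sigma .\tag{1}$$

Here $k(r)=1/N$ for $|r|_\infty\le R$ and vanishes otherwise, $N=(2R+1)^2$, and convolutions act on $r$ only. This is a ferromagnetic pair interaction with kernel $\lambda K$, where $K=k*k$ has range $2R$, $K\le1/N$ and $\sum K=1$. The corresponding mean field is $\lambda\langle\sigma\rangle$, as in Ref. [1].

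The order parameter is $\bar\sigma=\mathbb E\langle\sigma_0\rangle^+$, evaluated in the infinite-volume state with plus boundary conditions. By the FKG inequality [15], $\bar\sigma=0$ exactly when the Gibbs state is almost surely unique. We use the notation

$$w=e^{-\mu/T},\qquad \gamma=\frac xw,\qquad \ell=\frac1{\rho+w},\qquad \bar\lambda=\frac\lambda T,\tag{2}$$

and define

$$\chi_0=\frac{f(\gamma)}{Tw},\qquad f(\gamma)=2\gamma^2\int_0^\infty e^{-2\gamma u}(u\coth u-1)(1+\tanh^2u)\,du .\tag{3}$$

Expansion of the integrand in powers of $e^{-2u}$ gives

$$f(\gamma)=\frac{\gamma^2}2\zeta\Big(2,\frac\gamma2\Big)-1-2\gamma+4\gamma^3\Big[\sum_{j\ge0}\frac{(-1)^j}{j+\gamma}-\frac1{2\gamma}\Big].\tag{4}$$

Thus $\lambda\chi_0=1$ is the equation of Ref. [1] for $T\ll\mu$. (That equation corresponds to a mean segment length $1/2x$, which is printed there as $2/x$.) From Eq. (3), $f\le1$, and $\gamma f(\gamma)=\frac16+\frac7{15\gamma^2}+\dots$ at large $\gamma$.

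**Theorem.** *For every $0<\varepsilon<\frac12$ there are positive numbers $R_0$, $x_0$ and $\sigma_*$ such that the following holds for all $R\ge R_0$, $0<x\le x_0$, $0<\lambda\le x_0\mu$ and $T>0$.*

*(i) If $\lambda\chi_0\le1-\varepsilon$, then $\bar\sigma=0$.*

*(ii) If $1+\varepsilon\le\lambda\chi_0\le1/\varepsilon$, then $\bar\sigma\ge\sigma_*$.*

## III. QUALITATIVE DISCUSSION AND CONSEQUENCES

We begin with a rough estimate, which plays no part in the proof. Half of the segments contain no kink and are frozen with random signs. They exert a field of order $\lambda/\sqrt N$ on each nearby chain. This field pins a kink once $T\lesssim\lambda/(x\sqrt N)$, a temperature well below $\lambda/6x$ if $N$ is large. Near the transition it should therefore act as a weak random field on regions of transverse size $R$ and length $\ell$. Such a field is harmless in three dimensions, though not in two [16].

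We next draw two consequences of the theorem. Let $T_c(x)$ be the supremum of the temperatures with $\bar\sigma>0$. Let $T_0$ be the clean mean-field value, defined by $\lambda e^{\mu/T_0}=T_0$. There is no order above $T_0$ for any $R$ (Sec. IV A).

For $T\le T_0$ we have $\gamma\ge xT_0/\lambda$, while $\lambda\chi_0=(\lambda/xT)\,\gamma f(\gamma)$. Hence for every $\varepsilon$ there are $B$, $R_0$ and $x_0$ such that

$$\Big|\frac{6x\,T_c(x)}{\lambda}-1\Big|\le\varepsilon\qquad\text{for}\quad B\frac\lambda{T_0}\le x\le x_0,\quad R\ge R_0 .\tag{5}$$

None of these constants depends on $\lambda/\mu\le x_0$. Order thus survives up to a fixed concentration at arbitrarily weak coupling. This contrasts with chains in a Gaussian random field, whose mean-field critical disorder vanishes with the coupling [4].

The second consequence concerns the crossover to the tail. The function $\gamma f(\gamma)$ approaches $\frac16$ from above, because thermal kink pairs add to the susceptibility. It therefore has a maximum $f_*>\frac16$, at some $\gamma_*\ge f_*$. Take $x=\xi\lambda/T_0$ with $\frac16<\xi<f_*$, and write $T=T_0/(1+tT_0/\mu)$. Then

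$$\gamma=\xi e^t,\qquad \lambda\chi_0=\Big(1+\frac{tT_0}\mu\Big)\frac{\gamma f(\gamma)}\xi .\tag{6}$$

As $\lambda/\mu\to0$, also $T_0/\mu\to0$. The right side then tends to $f_*/\xi>1$ at $t=\ln(\gamma_*/\xi)$. It is close to $1/6\xi<1$ at a large fixed $t$, and it tends to $2$ at $t=(12\xi-1)\mu/T_0$. By the theorem, for large $R$ and small $\lambda/\mu$ the crystal dimerizes on cooling, loses its order, and dimerizes again.

## IV. ISOLATED CHAIN

Below, $c$ and $C$ are positive constants that depend only on $\varepsilon$. Constants $c'$ and $C'$ may also depend on the auxiliary parameters we introduce. None depends on $R,x,\lambda,\mu$ or $T$.

### A. Decay of influence

Let $\langle\cdot\rangle_\varphi$ be the state of one chain in the field $\lambda\varphi_n$. Set $\theta(n,m)=[(1-w)/(1+w)]^{|n-m|}$ if no cut separates $n$ from $m$, and $\theta(n,m)=0$ otherwise. Then

$$\mathbb E\,\theta(n,m)\le e^{-|n-m|/\ell},\qquad \sum_m\theta(n,m)\le 1/w.\tag{7}$$

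In any field the spins form a Markov chain. Across an intact bond, the probabilities of $\sigma_{n+1}=+1$ given $\sigma_n=\pm1$ have the form $p/(p+w)$ and $pw/(pw+1)$. They differ by at most $(1-w)/(1+w)$. The influence of one spin on another is therefore bounded by $\theta$, which has three consequences.

First, suppose that $|O|\le1$ and that $O$ depends on the spins in an interval $I$. Put $\theta(j,I)=\max_{n\in I}\theta(j,n)$. Interpolation between two fields gives

$$|\langle O\rangle_\varphi-\langle O\rangle_{\varphi'}|\le\bar\lambda\sum_j|\varphi_j-\varphi'_j|\,\theta(j,I).\tag{8}$$

Second, if two chains have the same bonds and fields between the sites $n_1<n<n_2$, then

$$|\langle\sigma_n\rangle-\langle\sigma_n\rangle'|\le2\theta(n,n_1)+2\theta(n,n_2).\tag{9}$$

Third, the covariance $C_\varphi(n,m)$ of $\sigma_n$ and $\sigma_m$ lies between $0$ and $\theta(n,m)$ and decreases as $m$ moves away from $n$. By Eq. (8),

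$$|C_\varphi(n,m)-C_0(n,m)|\le3\bar\lambda\sum_j|\varphi_j|\,\theta(j,[n,m]).\tag{10}$$

These bounds dispose of high temperatures. Couple the plus and minus states of the crystal monotonically, and let $d_y=\langle\sigma_y\rangle^+-\langle\sigma_y\rangle^-$. Conditioning on the other chains and using Eqs. (7) and (8) gives $\sup d\le(\bar\lambda/w)\sup d$. Hence $\bar\sigma=0$ if $\bar\lambda<w$, that is, above $T_0$. Case (ii) does not occur there, because $f\le1$.

From now on we assume $w\le\bar\lambda=(\lambda/\mu)\ln(1/w)$. Then $\ell$ is as large as we wish when $x_0$ is small.

### B. Susceptibility and continuity of the transition

Let $\chi=T^{-1}\sum_j\mathbb E\,C_0(0,j)$, and let $m(t)=\mathbb E\langle\sigma_0\rangle_t$ be the magnetization in the constant field $\varphi=t$.

**Lemma 1.** *The ratio $T\chi_0/\ell$ lies between two positive constants. As $\rho+w+\bar\lambda\to0$, uniformly in $\rho/w$ and in $0<t\le1$,*

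$$\chi=(1+o(1))\chi_0,\qquad m(t)\le(1+o(1))\lambda\chi_0t .\tag{11}$$

The inequality excludes a first-order mean-field transition ahead of the line $\lambda\chi_0=1$.

*Proof.* Introduce

$$G(v)=\frac{v^2}{v\coth v-1},\qquad S(v)=\frac{\sinh v}v,\qquad Q(Y)=\frac{1+2Y}{1+Y},\qquad F(u)=\frac{Q(\sinh^2u)}{G(u)}.$$

Equation (3) reads $T\chi_0=\frac12\int_0^\infty\rho^2e^{-\rho n}n^2F(wn)\,dn$. The first claim follows because $(1+u)F(u)$ lies between two positive constants.

Segments with $n\ge2$ bonds, counting the two end bonds, have density $\rho^2(1-\rho)^{n-2}$. The transfer matrix has diagonal entries $e^{\pm\bar h}$, with $\bar h=\bar\lambda t$, and off-diagonal entries $w$. Define $\alpha_0$ and $\alpha$ by $\tanh\alpha_0=w$ and $\cosh\alpha=\cosh\bar h\cosh\alpha_0$.

The determinant of the transfer matrix is $1-w^2$. Up to a factor independent of $\bar h$, the product of the four partition functions of a segment is therefore $Y_n(1+Y_n)$, where $Y_n=\sinh^2\alpha_0\,\sinh^2(n\alpha)/\sinh^2\alpha$. The magnetization of the segment, averaged over its end signs, is

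$$m_n=\frac14\frac{\partial\ln[Y_n(1+Y_n)]}{\partial\bar h}=\frac12\,\alpha\coth\alpha\,\tanh\bar h\,\Big[\frac{n^2}{G(n\alpha)}-\frac1{G(\alpha)}\Big]Q(Y_n).\tag{12}$$

Let $\bar h\to0$ and sum over $n$. The second term in the bracket contributes $O(\rho)$ to $T\chi$. The first gives a Riemann sum for $T\chi_0$, which converges uniformly because $d\ln F/d\ln u$ is bounded.

For $\bar h>0$, put $u=n\alpha_0$ and $v=n\alpha$. Then $Y_n\le u^2S(v)^2$, and $\alpha\le\alpha_0+\bar h$ is small. It remains to show that

$$\frac{Q(u^2S(v)^2)}{G(v)}\le\frac{Q(u^2S(u)^2)}{G(u)}\qquad(v\ge u>0).\tag{13}$$

Let $z=v^2$ and $\kappa=dG/dz$. Since $d\ln S^2/dz=1/G$, we have

$$\frac{d\ln G}{d\ln S^2}=\kappa,\qquad\frac{d\ln Q}{d\ln Y}=\frac1{3+2Y+1/Y}.$$

Lambert's continued fraction gives $G=G_3$, where $G_j=j+z/G_{j+2}$. The differential equation for $v\coth v$ gives $\kappa=(3G+z-G^2)/2z=(G_5-G_3)/2G_5$.

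The differences $D_j=G_{j+2}-G_j$ obey $D_j=2-zD_{j+2}/(G_{j+2}G_{j+4})$, and $z<G_{j+2}G_{j+4}$. They lie in $(0,2)$ for large $j$, and hence for all $j$ by downward induction. It follows that $D_3\ge2-2z/(G_5G_7)=10/G_5$. Also $7G_9\le10G_7$, which is equivalent to $G_5^2\le25+10z/7$. Therefore

$$1/\kappa\le G_5^2/5\le5+2z/7 .\tag{14}$$

*Case $u\ge0.6$.* Using $z^2\ge8z-16$ in the Taylor series gives $S\ge\frac{13}{15}+\frac{7z}{30}$, so $S^2\ge0.8z$. Hence $Y=u^2S^2\ge2z/7$, and $3+2Y+1/Y\ge5+Y\ge1/\kappa$. The left side of Eq. (13) thus decreases with $v$.

*Case $u<0.6$.* Put $s=S(v)/S(u)$. For every $Y>0$,

$$\frac{Q(s^2Y)}{Q(Y)}=1+\frac{s^2-1}{s^2+2+2s^2Y+1/Y}\le\Big(\frac{\sqrt2\,s+1}{s+\sqrt2}\Big)^2 .$$

The logarithmic derivative of the right side with respect to $s^2$ is $[3+\sqrt2(s+1/s)]^{-1}$. Using $z^2\ge12z-36$ and $z^3\ge108z-432$ in the Taylor series gives $S\ge0.614+0.288z$. Moreover $S(u)<1.062$ and $s+1/s\ge1+3s/4$. Hence

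$$3+\sqrt2\,(s+1/s)\ge4.414+0.998\,S(v)\ge5+2z/7\ge1/\kappa .$$

Integration from $u$ to $v$ gives Eq. (13). ∎

In both cases of the theorem, Lemma 1 gives $\bar\lambda\ell\le C$. In particular $\bar\lambda$ is small, so Eq. (11) applies.

### C. Blocks and cells

Fix $0<b\le1$ and an integer $q=1/\delta$. Divide the lattice into *blocks* of transverse side $R'\in[R/4,R/2]$ and length $L\in[b\ell/4,b\ell/2]$, both multiples of $q$. A block has $V=R'^2L$ sites, so $\bar\lambda V\le CN$. Divide each block into $q^3$ equal *cells*.

Distances between blocks are measured in the supremum norm, in units of blocks, and blocks at distance one are called adjacent. For a union $X$ of blocks, $|X|$ is their number. Unless stated otherwise, probabilities refer jointly to the spins and the disorder.

**Lemma 2.** *For any boundary condition, the number $\mathcal N$ of sign changes along the chains within the blocks of $X$ is at most $CN|X|$, except with probability $e^{-N|X|}$.*

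*Proof.* Condition on the spins outside $X$ and on the two end spins of each piece of chain in each block. Removing the interchain interaction changes conditional probabilities by a factor at most $e^{2\bar\lambda V|X|}$.

An uncut stretch of $l$ bonds with fixed ends then has $j$ kinks with weight $\binom ljw^j$, where $j$ has a fixed parity. Hence $\langle e^j\rangle\le e(1+ew)^l$. Each cut adds one stretch, one bond and at most one further sign change. Since $wL\le1$ and $\rho L\le1$, we get $\mathbb E\langle e^{\mathcal N}\rangle\le e^{CN|X|}$. Markov's inequality completes the proof. ∎

Let $\varphi$ be $k*\sigma$ or $K*\sigma$ on a given chain, and let $\hat\varphi$ be its average over the length of a cell. Both kernels are at most $1/N$. Summing over any number of blocks along the chain,

$$\sum_n|\varphi_n-\hat\varphi_n|\le2\delta L\,\mathcal N/N,\tag{15}$$

where $\mathcal N$ counts sign changes in the blocks within distance $8$.

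Transversally, $M$ varies by at most $C\delta$ in a cell. Let $\psi$ be the cell average of $M$, rounded to a multiple of $\delta$. On the event of Lemma 2 for the neighbourhood of $X$, we obtain

$$\sum_{y\in X}|M_y-\psi_y|\le C\delta V|X| .\tag{16}$$

## V. UNDIMERIZED PHASE

In this section we prove part (i), taking $b=1$. By Lemma 1, $\lambda\chi\le1-\varepsilon/2$ and $m(t)\le(1-\varepsilon/2)t$.

### A. The interchain field is small

Fix $a,W>0$. We claim that the field exerted on chain $r$ by the other chains satisfies

$$\sum_{|j-n|\le2WL}|\varphi_j|\le aL,\tag{17}$$

except with probability $e^{-c'N}$. This holds for any boundary condition, provided that $(r,n)$ is at least $C'$ blocks from the boundary.

Fix a small $t_0>0$. Suppose that all cell averages of $\sigma$ within $W_*$ blocks of a given cell are at most $t\in[t_0,1]$, and that the bound of Lemma 2 holds there. Condition on all chains that do not pass through the given cell. We use only the part of these assumptions that concerns the conditioned spins.

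By FKG, the remaining chains are dominated by independent chains in the field $\varphi=K*\sigma'$, where $\sigma'$ equals $\sigma$ on the conditioned chains and $+1$ on the others. The kernel $K$ varies by at most $C\delta/N$ across a cell, so $\hat\varphi\le t+C\delta$. By Eq. (15), $\sum_j(\varphi_j-t)_+\le C\delta W_*L$ on the interval $[n_1,n_2]$ that extends $W_*$ blocks each way. Equations (8) and (9) then give

$$\langle\sigma_n\rangle\le\langle\sigma_n\rangle_t+C\delta W_*+2\theta(n,n_1)+2\theta(n,n_2).$$

The right side is a bounded function of the disorder on one chain. Its mean is at most $(1-\varepsilon/3)t$ if $W_*$ is large and $\delta$ is then small.

Apply Hoeffding's inequality to the disorder on the $(\delta R')^2$ chains, and then to their independent spins. The average of $\sigma$ over the cell is at most $(1-\varepsilon/4)t$, except with probability $e^{-c'N}$.

Starting from $t=1$, a fixed number of these steps brings the bound below $t_0$. By symmetry the cell averages also exceed $-t_0$. For small $t_0$ and $\delta$, Eq. (15) yields Eq. (17).

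### B. Decay of the boundary influence

Let $\hat C_r(n,m)$ be the supremum of $C_\varphi(n,m)$ on chain $r$ over fields $|\varphi|\le1$ that obey Eq. (17). Use Eq. (10) for $|m-n|\le WL$, and $\hat C_r\le\theta$ otherwise. This gives

$$\bar\lambda\,\mathbb E\sum_m\hat C_r(n,m)\le\lambda\chi+CW(a+e^{-cW})\le1-\varepsilon/3,$$

if $W$ is large and $a$ is then small.

Let $\Lambda_p$ be the box $|r|_\infty\le pR$, $|n|\le pL$. Let $d_y$ now be the difference of $\langle\sigma_y\rangle$ between plus and minus boundary conditions on $\Lambda_p$, and put $U(p)=\mathbb E\,d_0$. Take $p=p_0=\lceil\ln^4R\rceil$ and $J=\lceil\ln^2R\rceil$.

Couple the two states monotonically and condition on the other chains. Truncate the two fields at distance $JL$ by Eq. (9), and interpolate between them. For $y=(r,n)\in\Lambda_{p_0/2}$ we obtain

$$d_y\le\bar\lambda\sum_{|m-n|\le JL}\hat C_r(n,m)\,(K*d)(r,m)+e_y,\qquad\mathbb E\,e_y\le Ce^{-cJ}+Ce^{-c'N}.\tag{18}$$

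The term $e_y\ge0$ collects the truncation error and the probability that Eq. (17) fails.

Convolving with $K$ gives a linear inequality for $K*d$. Each row sum of its kernel is a $K$-weighted mean of independent variables, one per chain. These variables are bounded by $CJ$ and have mean at most $1-\varepsilon/3$. The row sum therefore exceeds $1-\varepsilon/4$ with probability at most $e^{-cN/J^2}$. Where it does, we delete the row and add $2$ to the error.

Iterate $j=\lceil(16/\varepsilon)\ln R\rceil$ times. In the error terms, bound the kernel by a deterministic one with row sums $CJ$. For $y\in\Lambda_J$ and large $R$,

$$\mathbb E\,(K*d)_y\le2(1-\varepsilon/4)^j+Cj(CJ)^j\big(e^{-cJ}+e^{-c'N/J^2}\big)\le3R^{-4}.$$

Equation (18) then gives $U(p_0)\le R^{-3}$.

### C. Passage to infinite volume

We use a doubling argument of the kind known for ferromagnets without disorder [17]. Couple the plus and minus states in $\Lambda_{5p}$, and condition on their configurations $\tau\ge\tau'$ outside $\Lambda_{3p}$. Let $\pi$ and $\pi'$ be the resulting states in $\Lambda_{3p}$.

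Both states satisfy the Gibbs equations in $\Lambda_p$. Their values of $\langle\sigma_0\rangle$ therefore differ by at most $d_0^{(p)}$, the boundary influence for $\Lambda_p$. We use this bound if $\tau\ne\tau'$ at some end of a chain of $\Lambda_{3p}$.

Otherwise $\pi\ge e^{-2Z}\pi'$, where $Z=\bar\lambda\sum_{y\in\Lambda_{3p}}(K*(\tau-\tau'))_y$. The normalized remainder $\pi-e^{-2Z}\pi'$ also satisfies the Gibbs equations in $\Lambda_p$. The difference is then at most $2Z\,d_0^{(p)}$.

By FKG, the probability of disagreement at a site $y$ of the surrounding layer is bounded by the boundary influence for $y+\Lambda_p$. That quantity is independent of $d_0^{(p)}$, because the two boxes share no bond. There are at most $CNp^2$ chain ends, and at most $CNLp^2$ side sites, each with weight $\bar\lambda\le C/L$. Hence

$$U(5p)\le CNp^2\,U(p)^2 .\tag{19}$$

The quantity $25CNp^2U(p)$ is thus at most squared at each step. It is less than one at $p_0$ when $R$ is large. Therefore $U(p)\to0$, which proves part (i).

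## VI. DIMERIZED PHASE

In this section we prove part (ii). Now $\lambda\chi\ge1+\varepsilon/2$ and $c\le\bar\lambda\ell\le C$.

The function $\bar C(j)=\mathbb E\,C_0(0,j)$ decreases with $|j|$, is at most $e^{-|j|/\ell}$, and has sum at least $c\ell$. Hence there is a $b>0$ with $\bar C(j)\ge b$ for $|j|\le b\ell$. Otherwise the sum would be at most $C\ell\,b\ln(1/b)+C$. We use this $b$ for the blocks, so that $cN\le\bar\lambda V\le CN$.

### A. Free energy of a profile

For a finitely supported field $\varphi$, put $\mathcal P_\omega[\varphi]=\ln\langle\exp(\bar\lambda\sum_n\varphi_n\sigma_n)\rangle_0$. For a finitely supported profile $\psi$ on the lattice, put

$$\mathcal F[\psi]=\sum_r\mathbb E\,\mathcal P_\omega[(k*\psi)(r,\cdot)],\qquad\mathcal G[\psi]=\frac{\bar\lambda}2\sum_y\psi_y^2-\mathcal F[\psi].\tag{20}$$

The functional $\mathcal F$ is even, because the end signs are symmetric. Its second derivatives are sums of covariances and are therefore nonnegative. If $|\psi|\le a$ everywhere, Eq. (10) gives

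$$\frac{\partial^2\mathcal F}{\partial\psi_y\partial\psi_{y'}}\ge\bar\lambda\,\Gamma_{yy'},\qquad\Gamma_{yy'}=\bar\lambda K(r-r')\,[\bar C(n-n')-CaW_0]_+\,\mathbf 1_{|n-n'|\le W_0\ell}.\tag{21}$$

Choose $W_0$ large and then $a$ small. The row sums of $\Gamma$ are then at least $1+\varepsilon/3$, and $\Gamma_{yy'}\ge c/V$ for sites in the same or adjacent blocks. Both $W_0$ and $a$ depend only on $\varepsilon$.

**Lemma 3.** *Let $g$ be finitely supported, with $0\le g\le a$ and $\Gamma g\ge(1+\varepsilon/4)g$. Let $\psi_\pm$ be the positive and negative parts of $\psi$. Then*

$$\mathcal G[\psi]-\mathcal G[\max(|\psi|,g)]\ge2a^2\bar\lambda\,(\psi_+,\Gamma\psi_-)+\frac{\varepsilon\bar\lambda}8\sum_y(g_y^2-\psi_y^2)_+ .\tag{22}$$

*Proof.* Since $\mathcal F$ is even,

$$\mathcal F[|\psi|]-\mathcal F[\psi]=\frac12\int_{-1}^1\!\int_{-1}^1\partial_t\partial_{t'}\mathcal F[t\psi_++t'\psi_-]\,dt\,dt' .$$

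The integrand is nonnegative. For $|\psi|\le1$, the only case we need, restricting to $|t|,|t'|\le a$ and using Eq. (21) gives the first term.

Now let $u=\min(|\psi|,g)$. The gradient of $\mathcal F$ is increasing, vanishes at zero, and is at least $\bar\lambda\Gamma v$ at any profile $0\le v\le a$. Hence

$$\mathcal F[\max(|\psi|,g)]-\mathcal F[|\psi|]\ge\mathcal F[g]-\mathcal F[u]\ge\frac{\bar\lambda}2\big[(g,\Gamma g)-(u,\Gamma u)\big].$$

On the support of $g$ we have $2u_yu_{y'}\le u_y^2g_{y'}/g_y+u_{y'}^2g_y/g_{y'}$. The bracket is therefore at least

$$\sum_y\frac{(\Gamma g)_y}{g_y}(g_y^2-u_y^2)\ge\Big(1+\frac\varepsilon4\Big)\sum_y(g_y^2-u_y^2).$$

The quadratic term of $\mathcal G$ increases by $\frac{\bar\lambda}2\sum(g^2-u^2)$. Subtracting it gives the second term. ∎

Suitable functions $g$ exist. Let $\eta_1,\eta_2,\eta_3$ be coordinates, in block units, measured from the centre of a block. Take $a\prod_i\cos(\pi\eta_i/2W_1)$ for $|\eta_i|\le W_1$, and zero elsewhere.

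The kernel $\Gamma$ is a product of three even one-dimensional kernels of bounded range. The cosine is an eigenfunction of each of them, and truncation only increases the cosine near its support. The required inequality thus holds for a large $W_1=W_1(\varepsilon)$. We may also assume that the function exceeds $3a/4$ on the block and its neighbours. A maximum of several such functions satisfies the same inequality.

### B. Contours

Let $W>W_1$ be a large even integer and put $\eta=W^{-5}$. Let $\Lambda$ be a box of blocks containing the origin, and let $\Lambda'$ be its enlargement by $20W$ blocks. We weight the product of the zero-field chain states by $e^{\mathcal U}$, where

$$\mathcal U=\frac{\bar\lambda}2\sum_{y\in\Lambda}M_y^2+\bar\lambda\sum_{y\in\Lambda'\setminus\Lambda}\Big(M_y-\frac12\Big),\qquad Z_\omega=\langle e^{\mathcal U}\rangle_0 .\tag{23}$$

Well inside $\Lambda$ this state satisfies the Gibbs equations of our model. It therefore suffices to bound its magnetization from below uniformly in $\Lambda$. When the other chains are fixed, $\mathcal U$ is linear in the spins of one chain, with a field $|\varphi|\le1$. The proof of Lemma 2 applies unchanged.

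Define $\psi$ in $\Lambda$ as in Eq. (16), and set $\psi=1$ outside. A block has *type* $\pm$ if $\pm\psi\ge a/2$ on a fraction at least $1-\eta$ of its sites. It is *good* if it and all its neighbours have the same type, and *bad* otherwise.

A *contour* $D$ is the set of bad blocks in one connected component of the $5W$-neighbourhood of all bad blocks. Write $D_j$ for the $jW$-neighbourhood of $D$. Then $D_5$ is connected, and every block of $D_{10}\setminus D$ is good.

We use the following fact [18]: the blocks adjacent to a connected set, within one component of its complement, form a connected set. Each component of the complement of $D_5$ therefore has a single type throughout its part of $D_{10}$. Let $s_y$ equal this type on the whole component, and let $s_y=+1$ on $D_5$.

Call the contour *positive* if $s=+1$ on the infinite component. In that case $s=+1$ outside $\Lambda$, and the set $A=\{s=-1\}$ is finite.

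If the block at the origin is not of type $+$, then for some positive contour $D_5$ contains or surrounds the origin. To see this, follow a path of blocks from infinity. Whenever it meets a set $D_5$ that neither contains nor surrounds the origin, divert it along the outer boundary of that set, which has type $+$.

Fix such a pair $(D,s)$, and put $\Omega=D_8$ and $p=|\Omega|\le CW^3|D|$. The set $\Omega$ is connected and lies within distance $Cp$ of the origin. There are thus at most $C^p$ pairs with a given $p$.

From now on, set $\psi=0$ outside $\Omega$. Let $g$ be the maximum of the cosine functions centred on the blocks of $D$, and define

$$\tilde\psi=\max(|\psi|,g)\ \text{ on }D_6,\qquad\tilde\psi=s\psi\ \text{ on }\Omega\setminus D_6 .\tag{24}$$

Let $\omega^A$ be obtained from $\omega$ by reversing every end sign that acts on a site of $A$. It has the same distribution as $\omega$.

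### C. Cost of a contour

For one chain, put $\Xi(\varphi,\varphi')=\mathcal P_\omega[\varphi]-\mathcal P_{\omega^A}[\varphi']$. For any further field $h$,

$$|\Xi(\varphi+h,\varphi'+sh)-\Xi(\varphi,\varphi')|\le\bar\lambda\sum_n|h_n|\Big[2\theta(n,n_1)+2\theta(n,n_2)+\bar\lambda\!\!\sum_{n_1<j<n_2}\!\!|\varphi_j-s_j\varphi'_j|\Big].\tag{25}$$

Here $[n_1,n_2]$ is any interval around $n$ on which $s$ is constant, and it may depend on $n$. To prove this, switch on $h$ gradually. In the variables $s\sigma$, the second chain has the same bonds as the first on that interval, so Eqs. (8) and (9) apply.

Let $\psi^\flat$ equal $\psi$ on $D_6$ and $s|\psi|$ on $\Omega\setminus D_6$. We apply Lemma 3 to $\psi^\flat$. Every block of $D$, or one of its neighbours, falls under one of three cases:

1. It has $|\psi|<a/2$ on a fraction at least $\eta/2$ of its sites.
2. It has $\psi\ge a/2$ and $\psi\le-a/2$ on fractions that both exceed $\eta/2$, one of them exceeding $1/4$.
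3. It has a type and is adjacent to a block of the opposite type.

Each case contributes at least $c\eta\bar\lambda V$ to the right side of Eq. (22). The total is at least $c\eta N|D|\ge cW^{-8}Np$.

To pass from $\psi^\flat$ to $\psi$, use Eq. (25) with

$$\varphi=k*\psi^\flat,\qquad\varphi'=k*\max(|\psi|,g),\qquad h=k*(\psi-\psi^\flat),\qquad n_{1,2}=n\mp WL/2 .$$

Then $\varphi+h=k*\psi$ and $\varphi'+sh=k*\tilde\psi$. Both $h$ and, on these intervals, $\varphi-s\varphi'$ arise only from sites of the wrong sign in good blocks. Such sites form a fraction at most $\eta$ of each block. Hence $\bar\lambda\sum|h|\le C\eta Np$, where the sum includes all chains, and the mean of the bracket is at most $C(e^{-cW}+\eta W)$.

The quadratic terms of $\mathcal G$ are unchanged in this step. Since $\eta^2W=W^{-9}$, we find for large $W$

$$\mathcal G[\psi]-\mathcal G[\tilde\psi]\ge cW^{-8}Np .\tag{26}$$

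We now relate this to probabilities. Let $Z_\omega[\psi]$ be the partition function in which the terms of $\mathcal U$ with $y\in\Omega$ are replaced by $\bar\lambda(\psi_yM_y-\psi_y^2/2)$. We have

$$M^2/2=\psi M-\psi^2/2+(M-\psi)^2/2,$$

and $\psi=\tilde\psi=1$ on $\Omega\setminus\Lambda$. It follows that $Z_{\omega^A}[\tilde\psi]\le Z_{\omega^A}$.

Let $\pi_\omega(D,s)$ be the thermal probability that the contour occurs and that Eq. (16) holds on $\Omega\cap\Lambda$. The same identity gives

$$\pi_\omega(D,s)\le e^{C\delta Np+\Delta_A}\sum_\psi\frac{Z_\omega[\psi]}{Z_{\omega^A}[\tilde\psi]},\qquad\Delta_A=\ln\frac{Z_{\omega^A}}{Z_\omega}.\tag{27}$$

The sum is over the at most $(2q+1)^{q^3p}$ profiles compatible with the contour.

The terms of $\mathcal U$ with $y\notin\Omega$ are invariant under $\sigma\to s\sigma$. Make this substitution in the denominator, and pass from numerator to denominator one chain at a time. When the other chains are fixed, those terms give a field $|h|\le1$ that vanishes within $W/2$ blocks of $D_7$.

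Apply Eq. (25), with $n_1$ and $n_2$ the nearest sites of $D_7$ below and above $n$. If there is no such site, the corresponding term is absent. The last sum in Eq. (25) vanishes, and we obtain

$$\ln\frac{Z_\omega[\psi]}{Z_{\omega^A}[\tilde\psi]}\le-\frac{\bar\lambda}2\sum_y(\psi_y^2-\tilde\psi_y^2)+\sum_r\Xi(k*\psi,k*\tilde\psi)+\Theta .\tag{28}$$

Here $\Theta$ is the sum of $2\bar\lambda[\theta(n,n_1)+\theta(n,n_2)]$ over all sites at least $W/2$ blocks from $D_7$. The mean of the first two terms is $\mathcal G[\tilde\psi]-\mathcal G[\psi]$.

### D. Fluctuations of the disorder

Three random quantities remain to be controlled: $\sum_r\Xi$, $\Theta$ and $\Delta_A$.

*The sum over chains.* Write $\mathcal P_\omega[\varphi]=\bar\lambda\int_0^1\sum_n\varphi_n\langle\sigma_n\rangle_{t\varphi}\,dt$. Replace $\langle\sigma_n\rangle$ by its value in the piece of chain within $WL$ of $n$, with plus ends. By Eq. (9), the error is bounded by a function of the disorder in that piece, with mean at most $Ce^{-cW}$.

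Group the sites by chain and block. Then $\sum_r\mathcal P$ lies between two sums of at most $CNp$ bounded variables, which split into $2W+3$ classes of independent ones. By Hoeffding's inequality, $\sum_r\Xi$ exceeds its mean by more than $Ce^{-cW}Np$ with probability at most $e^{-c'Np}$.

*The term $\Theta$.* This is a sum of at most $CNp$ contributions $Y$, one for each place where a chain leaves $D_7$. If $w>\rho$, each is at most $Ce^{-cW}$.

If $\rho\ge w$, then $Y\le2\bar\lambda(l-WL/2)_+$, where $l$ is the distance to the next cut. Hence $\mathbb E\,e^{cY}\le1+Ce^{-cW}$. The upward contributions use disjoint sets of bonds and are independent, and so are the downward ones. In either case, $\Theta\le Ce^{-cW}Np$ except with probability $e^{-c'Np}$.

There are at most $C'^p$ choices of $(D,s,\psi)$. For large $N$, both estimates therefore hold for all of them and for all $p$, except with probability $e^{-c'N}$.

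*The term $\Delta_A$.* Here we follow Refs. [12,14]. For finite unions of blocks $A$ and $A'$, we first show that

$$\mathbb E\,e^{t(\Delta_A-\Delta_{A'})}\le e^{Ct^2N|A\triangle A'|}\qquad(|t|\le c).\tag{29}$$

Condition on the cuts and on the signs outside $A\triangle A'$. The difference $\Delta_A-\Delta_{A'}$ has conditional mean zero by symmetry.

Reversing one end sign $e$ changes $\langle\sigma_n\rangle$ in an isolated chain by at most $2\theta(n,e)$, in any field. Switching on the field of the other chains gradually shows that $\ln Z_\omega$ changes by at most $2\bar\lambda\min(l_e,1/w)$, where $l_e$ is the length of the segment. Reveal the signs one at a time. The conditional exponential moment is then at most $\prod_e\cosh(t\,b_e)$, with $b_e=4\bar\lambda\min(l_e,1/w)$.

The variables $b_e$ have a uniformly bounded exponential moment, so $\mathbb E\cosh^4(t\,b_e)\le1+Ct^2$ for $|t|\le c$. Separate lower from upper ends by the Cauchy–Schwarz inequality.

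For the lower ends, reveal each chain upwards. The length of a new segment is independent of the past, so $\prod_e[\cosh^4(t\,b_e)/\mathbb E\cosh^4(t\,b_e)]$ has mean one. The number of these ends is binomial, with mean at most $CN|A\triangle A'|$. A second use of Cauchy–Schwarz bounds their contribution by $e^{Ct^2N|A\triangle A'|}$. The upper ends are treated in the same way, which proves Eq. (29).

Now let $A$ come from a contour with $|\Omega|=p$. It has at most $6p$ boundary faces, all touching $\Omega$. Let $A_i$ be the union of the dyadic cubes of side $2^i$ blocks that are at least half filled by $A$.

In such a cube, or in two adjacent ones, the smaller of the parts inside and outside $A$ has volume at most $C2^i$ times the number of faces separating them. This isoperimetric inequality gives $|A_i\triangle A_{i+1}|\le C2^ip$. It also shows that $A_i$ has at most $Cp/4^i$ boundary faces of side $2^i$, each close to $\Omega$. In particular, $A_i$ is empty for $4^i>Cp$.

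Order these faces along a tour of a spanning tree of $\Omega$. Their successive displacements add up to at most $Cp/2^i$ cubes. Counting such sequences shows that there are at most $\exp[C(i+1)p/4^i+C\ln p]$ possible pairs $(A_i,A_{i+1})$.

Write $\Delta_A=\sum_i(\Delta_{A_i}-\Delta_{A_{i+1}})$. Apply Eq. (29) to the $i$th term with threshold $\delta Np/[2(i+1)^2]$. The probability that $\Delta_A>\delta Np$ for some such $A$ is at most

$$\sum_{4^i\le Cp}\exp\Big[\frac{C(i+1)p}{4^i}+C\ln p-\frac{c\,\delta^2Np}{2^i(i+1)^4}\Big]\le e^{-c'Np^{1/3}}\tag{30}$$

for large $N$. The sum over $p$ is at most $e^{-c'N}$.

### E. Long-range order

Outside a set of disorder configurations of probability $e^{-c'N}$, Eqs. (26)–(28) give, for all the contours considered,

$$\pi_\omega(D,s)\le(2q+1)^{q^3p}\exp\big[-Np\,(cW^{-8}-Ce^{-cW}-C\delta)\big].\tag{31}$$

Choose $W$ large and then $\delta$ small, so that the bracket is positive. Finally choose $R_0$ large and $x_0$ small. Sum over the $C^p$ contours, and add the probabilities of the exceptional events in Lemma 2. The block at the origin then has type $+$ except with probability $e^{-c'N}$, uniformly in $\Lambda$.

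The mean of $M$ over this block is therefore at least

$$(1-\eta)a/2-\eta-\delta-2e^{-c'N}\ge a/4 .$$

By FKG, the plus state in any box well inside $\Lambda$ has at least this magnetization. Letting the boxes grow gives $\bar\sigma\ge a/4$, which proves part (ii). ∎

## VII. CONCLUSIONS

We have shown that the curve of Mostovoy and Khomskii is the limiting phase boundary of a three-dimensional system with finite-range forces. The convergence in the range is uniform in the doping and in the anisotropy. It covers the initial decrease of $T_c$, the crossover and the $1/x$ tail together.

The tail therefore survives the random fields produced by neighbouring segments when a chain has sufficiently many neighbours. We have also proved that no first-order mean-field transition intervenes, and that at very weak coupling the crossover contains an interval of doping with at least three transitions.

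The result has definite limits. The range $R_0$ is large and has not been estimated, so nothing follows for a lattice with four neighbouring chains. The condition $\lambda\chi_0\le1/\varepsilon$ excludes the limit $T\to0$ at fixed $R$. The margin $\varepsilon$ also leaves open the critical behaviour and the exact slope of $T_c(x)$ at $x=0$ for fixed $R$. As in Ref. [1], the kinks are classical, and the antiferromagnetic ordering of their spins is not included.
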